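\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\one{\mathbf{1}}
\def\al{\alpha}
\def\ep{\epsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\om{\omega}
\def\de{\delta}
\def\ga{\gamma}
\def\ka{\kappa}
\def\Ga{\Gamma}
\def\La{\Lambda}

\begin{document}

\title[Sharp conditions for stability of transition fronts]{Sharp conditions for the existence, uniqueness and stability of transition fronts in nonlocal equations with time heterogeneous ignition nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study $u_t=J\ast u-u+f(t,u)$, where $J$ is an arbitrary even probability density and $f$ is a Lipschitz ignition nonlinearity with general time dependence. We first show that a transition front exists if and only if $J$ has a finite first moment. The front is then unique up to translation, is orbitally stable in the unweighted supremum norm, and attracts in shape every front-like solution, however slowly the initial datum decays. If $J$ has a finite second moment, such a solution converges to a fixed translate exactly when its datum is integrable at $+\infty$. Otherwise, solutions with such integrable data fall behind the front by an unbounded distance, whose order we determine. Finally, for exponentially decaying data, the convergence is exponential exactly when $J$ has an exponential moment.
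\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider the nonlocal dispersal equation
\begin{equation}\label{main}
u_{t}=J\ast u-u+f(t,u),\quad x\in\R,
\end{equation}
with a probability density $J$ and a reaction $f$ of ignition type. Following Berestycki and Hamel \cite{BH}, we call a solution $u:\R\times\R\to[0,1]$ a \textit{transition front} if, for some function $X:\R\to\R$, the value $u(t,X(t)+x)$ tends to $1$ as $x\to-\infty$ and to $0$ as $x\to\infty$, uniformly in $t$.

When $f$ does not depend on $t$, traveling waves exist for even kernels with a finite first moment, and they are unique among traveling waves. We refer to Coville \cite{Cov} and, for general L\'evy measures, to Bouin and Coville \cite{BC}. For the fractional Laplacian see \cite{MRS,GH}, and for the acceleration caused by heavier algebraic tails see \cite{BCL,ZZ}. For heterogeneous ignition equations with classical diffusion, the existence and uniqueness of transition fronts, and convergence to them from exponentially decaying data, are established in \cite{MNRR,Zl13,SS-local,Zl17}.

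For \eqref{main} itself, W. Shen and Z. Shen constructed a transition front in \cite{SS-ex}. In \cite{SS}, the work closest to ours, they proved that this front is regular and uniformly steep, and that solutions with exponentially decaying front-like data converge exponentially to one of its translates. They assume that $J\in C^1$, that $J'\in L^1$, that all exponential moments of $J$ are finite, and that $f$ is $C^1$ in $t$ and $C^2$ in $u$. They later obtained the regularity of arbitrary transition fronts \cite{SS-reg}, and uniqueness in the bistable case \cite{SS-bi}.

The stability proof in \cite{SS} uses an exponential weight to compensate for the neutrality of the state $0$. No such weight is available if either the kernel or the datum has a heavy tail. Here we dispense with the weight and find the exact conditions under which each form of stability holds. To our knowledge, the uniqueness statement below is new even under the hypotheses of \cite{SS}, and the convergence statements for heavy-tailed kernels are new even when $f$ does not depend on $t$. We assume the following.

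\medskip
\noindent{\bf (H1)} {\it $J\in L^1(\R)$ is even and nonnegative, and $\int_\R J=1$.}

\medskip
\noindent{\bf (H2)} {\it $f:\R\times[0,1]\to\R$ is Borel measurable, and there are $0<\theta<\tilde\theta<1$ and $K\ge\beta>0$ such that, for all $t$:
\begin{itemize}
\item $|f(t,u)-f(t,v)|\le K|u-v|$ for $u,v\in[0,1]$;
\item $f(t,\cdot)=0$ on $[0,\theta]\cup\{1\}$, and $f(t,\cdot)\ge f_{\min}>0$ on $(\theta,1)$ for a fixed continuous function $f_{\min}$;
\item $f(t,u)-f(t,v)\le-\beta(u-v)$ for $\tilde\theta\le v\le u\le1$.
\end{itemize}}

\medskip
\noindent The first moment condition is

\medskip
\noindent{\bf (H3)} {\it $\int_\R|x|J(x)dx<\infty$.}
\medskip

All three follow from the hypotheses of the stability theorems in \cite{SS}. A solution is a measurable function with values in $[0,1]$ that satisfies \eqref{main} integrated in time. Equalities, inequalities, suprema and limits in $x$ are understood up to null sets. Our first result concerns existence and uniqueness.

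\begin{thm}\label{thm-front}
Suppose {\rm(H1)-(H2)}. Equation \eqref{main} has a transition front if and only if {\rm(H3)} holds. In that case there is a transition front $U$, with a Lipschitz interface function $X$ satisfying $0<c_1\le\dot X\le c_2$, such that the following hold.
\begin{itemize}
\item[\rm(1)] $U$ is Lipschitz in $(t,x)$, and $\sup_{t}\sup_{|x-X(t)|\le R}U_x(t,x)<0$ for every $R>0$. If $f_u$ exists and is Lipschitz in $u$, uniformly in $t$, then $U_x$ is uniformly Lipschitz in $x$.
\item[\rm(2)] Every transition front equals $U(t,x-\zeta)$ for some $\zeta\in\R$.
\end{itemize}
\end{thm}

Let $u$ be the solution with $u(t_0,\cdot)=u_0$, where $u_0:\R\to[0,1]$ is measurable. Put
\[
d(t)=\inf_{\zeta\in\R}\|u(t,\cdot)-U(t,\cdot-\zeta)\|_\infty,\qquad
m(u_0)=\lim_{L\to\infty}\limsup_{x\to\infty}\frac1L\int_x^{x+L}u_0 .
\]
The limit in $L$ exists by subadditivity.

\begin{thm}\label{thm-stability}
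Suppose {\rm(H1)-(H3)}. There is $C=C(J,f)$ with the following properties.
\begin{itemize}
\item[\rm(1)] Every solution satisfies $d(t)\le C\,d(t_0)$ for all $t\ge t_0$.
\item[\rm(2)] If $\liminf_{x\to-\infty}u_0>\theta\ge\limsup_{x\to\infty}u_0$, then
\[
m(u_0)\le\liminf_{t\to\infty}d(t)\le\limsup_{t\to\infty}d(t)\le C\,m(u_0).
\]
In particular, $d(t)\to0$ if and only if $m(u_0)=0$.
\end{itemize}
\end{thm}

We call $u_0$ \textit{front-like} if $\liminf_{x\to-\infty}u_0>\theta$ and $u_0(\infty)=0$. For such data $d(t)\to0$. Whenever $d(t)\to0$, there is a \textit{phase} $\zeta(t)$, unique up to $o(1)$, with
\[
\|u(t,\cdot)-U(t,\cdot-\zeta(t))\|_\infty\to0\quad\text{as }t\to\infty.
\]
To describe it, set
\[
I^\pm=\int_0^\infty\big(u_0(x)-U(t_0,x)\big)^\pm dx,\qquad \La(t)=\int_\R\min\{y^2,t|y|\}J(y)dy .
\]

\begin{thm}\label{thm-phase}
Suppose {\rm(H1)-(H3)}, and let $u$ be a solution with $d(t)\to0$.
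\begin{itemize}
\item[\rm(1)] If $I^+$ and $I^-$ are finite, then $\zeta(t)$ has a finite limit. If $I^\pm=\infty$ and $I^\mp<\infty$, then $\zeta(t)\to\pm\infty$.
\item[\rm(2)] Let $\int x^2J<\infty$. Then $\zeta(t)$ has a finite limit if $\int_0^\infty u_0<\infty$, and $\zeta(t)\to\infty$ otherwise.
\item[\rm(3)] Let $\int x^2J=\infty$ and $\int_0^\infty u_0<\infty$. Then $\zeta(t)\to-\infty$, and there is $C\ge1$ such that
\[
C^{-1}\La(t)\le-\zeta(t)\le C\La(t)\quad\text{for all large }t.
\]
\end{itemize}
\end{thm}

Thus, if $J$ has finite variance, a uniformly continuous datum with $\liminf_{x\to-\infty}u_0>\theta$ leads to convergence to a translate of $U$ if and only if $u_0\in L^1(0,\infty)$. If $J(x)\asymp|x|^{-1-\ga}$ at infinity, the delay in (3) has order $t^{2-\ga}$ for $1<\ga<2$, and order $\log t$ for $\ga=2$. Du and Ni \cite{DN} found delays of these orders in a different model, a monostable problem with free boundaries.

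The next theorem contains the convergence theorem of \cite{SS} and gives both of its converses.

\begin{thm}\label{thm-exp}
Suppose {\rm(H1)-(H3)}, and let $u_0$ be front-like. Any two of the following statements imply the third:
\begin{itemize}
\item[\rm(a)] $\int_\R e^{\la x}J(x)dx<\infty$ for some $\la>0$;
\item[\rm(b)] $\int_0^\infty e^{\la x}u_0(x)dx<\infty$ for some $\la>0$;
\item[\rm(c)] $\|u(t,\cdot)-U(t,\cdot-\zeta_*)\|_\infty\le Ce^{-r(t-t_0)}$ for some $\zeta_*\in\R$, $C,r>0$ and all $t\ge t_0$.
\end{itemize}
\end{thm}

For a step datum, the four theorems give three exact thresholds.

\begin{cor}
Suppose {\rm(H1)-(H2)}, and let $u_0=\one_{(-\infty,0]}$. The solution approaches, uniformly in $x$, the set of translates of a transition front if and only if $J$ has a finite first moment. It converges to a single transition front if and only if $J$ has a finite second moment. It does so exponentially if and only if $J$ has an exponential moment.
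\end{cor}

We do not determine the behavior of the phase when $I^+=I^-=\infty$, which can happen only for kernels of infinite variance. Nor do we determine the rate of convergence outside the exponential case. The last condition in (H2) is kept from \cite{SS} and is used in the proofs.

Several ideas come from earlier work. The bound on the interface width adapts an argument of Zlato\v s \cite{Zl13,Zl17}, with the exponential supersolution replaced by a function akin to a ruin probability. The regularity and steepness arguments follow \cite{SS,SS-reg,Chen}. Barriers with moving shifts go back to Fife and McLeod \cite{FM}, and the squeezing method to Chen \cite{Chen}. The main new tool is the bounded corrector of Lemma \ref{lem-corrector}. It absorbs the error made in the tails when a barrier is moved, and it needs only (H3).

Section \ref{sec-linear} collects estimates for an auxiliary linear equation. In Section \ref{sec-existence} we prove Theorem \ref{thm-front} apart from uniqueness. Uniqueness and Theorem \ref{thm-stability} are proved in Section \ref{sec-stability}. Sections \ref{sec-phase} and \ref{sec-exp} contain the proofs of Theorems \ref{thm-phase} and \ref{thm-exp}. Comparison principles and two standard facts about the dispersal semigroup are recalled in Appendix \ref{sec-app}.

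\section{Auxiliary linear fronts}\label{sec-linear}

Hypotheses (H1)-(H2) are in force from now on. We extend $f$ by $0$ for $u<0$ and by $-\beta(u-1)$ for $u>1$, and we write
\[
\cL z=J\ast z-z,\quad \cN[z]=z_t-\cL z-f(t,z),\quad P_t=e^{t\cL},\quad \bar J(x)=\int_x^\infty J .
\]
Then $P_tz(x)=\E z(x+S_t)$, where $S$ is the compound Poisson process with rate $1$ and jump density $J$. Under (H3) we have $\bar J\in L^1(0,\infty)$, $\E|S_t|\le Ct$, and $S_t/t\to0$ almost surely. We also put $\|z\|_*=\|z\|_1+\|z\|_\infty$. Differential inequalities are meant almost everywhere.

Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $(-\infty,-1]$ and $\chi=0$ on $[0,\infty)$. For a Lipschitz function $Y$, define
\begin{equation}\label{psi-def}
\psi^Y(t,x)=1-\E\exp\Big(-\beta\int_0^\infty\chi\big(x+S_r-Y(t-r)\big)dr\Big).
\end{equation}
By the Feynman--Kac formula, $\psi^Y$ is the increasing limit of the solutions $\psi^n$ of
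\begin{equation}\label{psi-eq}
\psi_t=\cL\psi+\beta\chi(x-Y(t))(1-\psi)
\end{equation}
with $\psi^n(-n,\cdot)=0$. Hence $\psi^Y$ solves \eqref{psi-eq} too. For $Y(t)=ct$ with $c>0$, we write $\psi^Y(t,x)=\Ga_c(x-ct)$.

\begin{lem}\label{lem-lower}
Let $u$ be a solution defined for all $s\le t$, with $u(s,x)\ge\mu>0$ whenever $x\le Y(s)$. Then $u(t,\cdot)\ge\mu\psi^Y(t,\cdot)$. Moreover, if {\rm(H3)} fails, then $\Ga_c\equiv1$ for every $c>0$.
\end{lem}

\begin{proof}
Where $z=u-\mu\psi^n$ is negative we have $x>Y(s)$, so $z_s\ge\cL z$ there. The first claim follows from Lemma \ref{lem-cp}(i).

If (H3) fails, then $\E|S_1|=\infty$, and the Borel--Cantelli lemma gives $\limsup|S_n|/n=\infty$ almost surely. By symmetry and the zero-one law, $\liminf S_n/n=-\infty$. So $x+S_n+cn\le-1-c$ for infinitely many $n$. At each such $n$, the conditional probability of no jump in $[n,n+1]$ is $e^{-1}$. By the conditional Borel--Cantelli lemma, the integral in \eqref{psi-def} is almost surely infinite.
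\end{proof}

\begin{lem}\label{lem-psi}
Suppose {\rm(H3)} and $0<c\le\dot Y\le c'$. Put $\psi=\psi^Y$ and $\om=-\psi_x$.
\begin{itemize}
\item[\rm(i)] $\Ga_{c'}(x-Y(t))\le\psi(t,x)\le\Ga_c(x-Y(t))$, with $\Ga_c(-\infty)=1$ and $\Ga_c(\infty)=0$.
\item[\rm(ii)] $\psi$ is Lipschitz, $0\le c\,\om\le\psi_t$, and $\om_t\ge\cL\om-\beta\chi(x-Y(t))\om$.
\item[\rm(iii)] $\inf_t\inf_{|x-Y(t)|\le R}\om>0$ for every $R>0$.
\item[\rm(iv)] $\Ga_c\in C^1$, $\Ga_c'<0$ and $\cL\Ga_c\le-c\,\Ga_c'$. Moreover, $\int_0^L\Ga_c\asymp\La(L)$ for $L\ge1$, with constants independent of $L$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The bounds follow from $cr\le Y(t)-Y(t-r)\le c'r$. The limit at $-\infty$ follows by monotone convergence. By the law of large numbers,
\begin{equation}\label{ruin}
\Ga_c(x)\le\PP\big(\inf_{r\ge0}(S_r+cr)<-x\big)\to0\quad\text{as }x\to\infty .
\end{equation}

(ii) Formula \eqref{psi-def} shows that $\psi$ is nonincreasing in $x$ and that $\psi(t+s,x+cs)\ge\psi(t,x)$ for $s\ge0$. Since $|\psi_t|\le1+\beta$, the first two claims follow. For the third, differentiate \eqref{psi-eq} in $x$ and use $\chi'\le0$.

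(iii) By (i), $\om(t-1,\cdot)$ has mass at least $\frac12$ within a fixed distance of $Y(t)$. By (ii), $\om(t)\ge e^{-\beta}P_1\om(t-1)$. Now apply Lemma \ref{lem-P}(i).

(iv) The function $\Ga=\Ga_c$ is Lipschitz and satisfies $-c\Ga'=\cL\Ga+\beta\chi(1-\Ga)$. Together with (iii), this gives the first three claims. Integrating the equation over $(x,\infty)$, where $x\ge0$, gives
\[
c\,\Ga(x)=\int_0^\infty\bar J(r)\big[\Ga(x-r)-\Ga(x+r)\big]dr .
\]
Therefore
\[
c\int_0^L\Ga=\int_0^\infty\bar J(r)\int_{-r}^r\big[\Ga(y)-\Ga(y+L)\big]dy\,dr .
\]
The inner integral is at most $\min\{2r,L\}$. Restricting it to $-\frac12\min\{r,L\}\le y\le0$ shows that it is at least $\frac12(\Ga(0)-\Ga(\frac12))\min\{r,L\}$. Finally, $\int_0^\infty\bar J(r)\min\{r,L\}dr\asymp\La(L)$.
\end{proof}

The next lemma bounds the total effect of an integrable perturbation on a moving window.

\begin{lem}\label{lem-green}
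Suppose {\rm(H3)}, and let $Y$ be Lipschitz on $[s,\infty)$ with $\dot Y\ge c>0$. For each $R>0$ there is $C=C(J,\beta,c,R)$ such that, for all $q\ge0$,
\[
\int_s^\infty\!\!\int_{|x-Y(t)|\le R}P_{t-s}q\,dx\,dt\le C\|q\|_1,\qquad
\int_s^\infty\sup_{|x-Y(t)|\le R}P_{t-s}q\,dt\le C\|q\|_* .
\]
\end{lem}

\begin{proof}
Let $\Ga=\Ga_{c/2}$ and $w(t)=P_{t-s}q$. Since $J$ is even,
\[
\frac{d}{dt}\int w\,\Ga(Y-x)dx=\int w\,[\dot Y\Ga'+\cL\Ga](Y-x)dx\le-\frac c2\int w\,|\Ga'(Y-x)|dx .
\]
Integration in $t$ gives the first bound.

For the second, choose $\ell$ such that $J_1=\min\{J,1\}\one_{[-\ell,\ell]}$ has mass $\ga>0$. Let $z_t=\cL z-J_1\ast z$ with $z(s)=q$. Then $z\ge0$, $\|z(t)\|_*\le e^{-\ga(t-s)}\|q\|_*$, and
\[
w(t)=z(t)+\int_s^tJ_1\ast P_{t-r}z(r)\,dr .
\]
On $|x-Y(t)|\le R$, the integrand is at most $\int_{|x-Y(t)|\le R+\ell}P_{t-r}z(r)\,dx$. Apply the first bound for each $r$, and integrate in $r$.
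\end{proof}

\section{Existence and regularity of transition fronts}\label{sec-existence}

This section proves Theorem \ref{thm-front}, except for part (2). We need the following spreading lemma.

\begin{lem}\label{lem-spread}
Suppose {\rm(H3)}. There is $c_0>0$ such that, for every $\mu\in(\theta,1)$ and $\ep>0$, there are $L,T,\eta>0$ with the following property. If a solution satisfies
\begin{equation}\label{seed}
\int_{x_1-L}^{x_1+L}(\mu-u(s,x))^+dx\le\eta,
\end{equation}
then $u(t,x)\ge1-\ep$ for $t\ge s+T$ and $|x-x_1|\le c_0(t-s-T)$.
\end{lem}

\begin{proof}
\textbf{Step 1.} Given $\mu,\ep$ and $\ell$, we claim that there are $L,T,\eta$ for which \eqref{seed} implies $u(s+T,\cdot)\ge1-\ep$ on $[x_1-\ell,x_1+\ell]$.

Fix $\mu'\in(\theta,\mu)$. A spatially constant solution starting from $\mu'$ exceeds $1-\ep/2$ after a fixed time $T_2$. By Lemma \ref{lem-cp}(ii), it is therefore enough to show that $u(s+T_1,\cdot)\ge\mu'$ on $[x_1-L',x_1+L']$, where $e^{KT_2}\PP(|S_{T_2}|>L'-\ell)\le\ep/2$. Now
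\[
u(s+T_1)\ge\mu-P_{T_1}(\mu-u(s))^+,
\]
and $P_{T_1}$ is the sum of $e^{-T_1}{\rm Id}$ and a convolution with an integrable function. Take $e^{-T_1}\le(\mu-\mu')/2$, then $L$ large and $\eta$ small.

\textbf{Step 2.} We construct a localized subsolution. Let $\rho\not\equiv0$ be smooth, even, nonnegative and supported in $[-1,1]$, with Fourier transform $\hat\rho\ge0$. For $\la>0$, put
\[
G(x)=\int_0^\infty e^{-\la t}P_t\rho(x)\,dt=\frac1{2\pi}\int_\R\frac{\hat\rho(k)\cos kx}{\la+1-\hat J(k)}dk .
\]
Then $0\le G\le G(0)$, $G(\pm\infty)=0$ and $\cL G=\la G-\rho$. By (H3), $1-\hat J(k)\le C|k|$, so $G(0)\to\infty$ as $\la\to0$. Also $1-\hat J$ is bounded below on $\{|k|\ge\nu\}$ for every $\nu>0$, so $\|G'\|_\infty\le\nu G(0)+C_\nu$. Hence $g=G/G(0)$ tends to $1$ uniformly on $[-1,1]$ as $\la\to0$.

Let $\de=(1-\theta)/3$ and $\varphi=g-\de$. Fix $\la$ so small that $\varphi\ge1-2\de>\theta$ and $f_{\min}(\varphi)\ge\rho/G(0)$ on $[-1,1]$. Then $\cL\varphi+f(t,\varphi)\ge\la\de$ on the bounded set $\{\varphi>0\}$. Put $c_0=\la\de/\|g'\|_\infty$. For $|c|\le c_0$, we have $\cN[\varphi(x-ct)]\le0$ wherever $\varphi(x-ct)>0$.

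\textbf{Step 3.} By Step 1, \eqref{seed} with suitable $L$ and $\eta$ gives $u(s',\cdot)\ge\varphi(\cdot-x_1)$ at a time $s'$, with $s'-s$ fixed. By Step 2 and comparison, $u(t,x)\ge1-2\de$ for $|x-x_1|\le c_0(t-s')$. A second application of Step 1, with $\mu=1-2\de$, at the points well inside this cone finishes the proof.
\end{proof}

\begin{prop}\label{prop-existence}
Suppose {\rm(H3)}. There is a transition front $U$, nonincreasing in $x$, whose interface function is Lipschitz and satisfies $c_1:=c_0/2\le\dot X\le c_2$. Moreover, $U(t,x)\le C\Ga_{c_0/4}(x-X(t)-C)$.
\end{prop}

\begin{proof}
Let $\Ga=\Ga_{c_0/4}/\Ga_{c_0/4}(0)$ and $\ga=\min\{|\Ga'(x)|:\theta\le\Ga(x)\le1\}>0$. Fix $\mu\in(\theta,1)$ with $K(\mu-\theta)\le c_0\ga/4$. Let $u^n$ be the solution with $u^n(-n,\cdot)=\one_{(-\infty,0]}$; it is nonincreasing in $x$. Define
\[
X_\mu(s)=\sup\{x:u^n(s,x)\ge\mu\},\qquad Z_n(t)=\sup_{-n\le s\le t}\Big[X_\mu(s)+\frac{c_0}2(t-s)\Big].
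\]
Lemma \ref{lem-cp}(ii) shows that $Z_n$ is finite. The constants below do not depend on $n$.

Fix $t$, and put $Y(s)=Z_n(t)-\frac{c_0}2(t-s)$, so that $Y(s)\ge X_\mu(s)$ for $s\le t$. At a point where $\Ga(x-Y(s))<u^n(s,x)$, we have $x>Y(s)$, and so $\Ga<u^n\le\mu$. At such a point,
\[
\cN[\Ga(x-Y(s))]\ge\frac{c_0}4|\Ga'|-K(\mu-\theta)\one_{\{\Ga\ge\theta\}}\ge0 .
\]
Comparison on $[-n,t]$ gives
\begin{equation}\label{width-1}
u^n(t,x)\le\Ga(x-Z_n(t)).
\end{equation}

Let $c'=c_0+K/\ga$. The function $\Ga(x-Z_n(s)-c'(t-s))$ is a supersolution wherever it is less than $1$. So it dominates $u^n$ for $t\ge s$, and consequently
\begin{equation}\label{width-2}
\frac{c_0}2(t-s)\le Z_n(t)-Z_n(s)\le c'(t-s)+C,\quad t\ge s\ge-n.
\end{equation}

Next, apply Lemma \ref{lem-spread} at every time $s\le t$ and every $x_1\le X_\mu(s)-L$. For each $\ep>0$ this gives $L,T$ such that
\begin{equation}\label{width-3}
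u^n(t+T,x)\ge1-\ep\quad\text{for }x<Z_n(t)-L .
\end{equation}

Translate $u^n$ in space so that $Z_n(0)=0$. The functions $u^n$ are monotone in $x$ and uniformly Lipschitz in $t$. By Helly's theorem, a subsequence converges pointwise to an entire solution $U$. We may assume that $Z_n(k)$ converges for each integer $k$. Let $X$ be the piecewise linear interpolation of these limits. The claims follow from \eqref{width-1}--\eqref{width-3}.
\end{proof}

We fix this $U$ and write $\xi=x-X(t)$. Choose $M\ge2$ such that
\[
U\ge\frac{1+\tilde\theta}2\ \text{ for }\xi\le1-M,\qquad U\le\frac\theta2\ \text{ for }\xi\ge M-1 .
\]
If $|z|\le\ep_1:=\frac12\min\{\theta,1-\tilde\theta\}$, or if $U+z=U(t,x-h)$ with $0<h\le1$, then $f(t,U+z)-f(t,U)=\al z$, where
\begin{equation}\label{alpha}
|\al|\le K,\qquad \al=0\ \text{ for }\xi\ge M,\qquad \al\le-\beta\ \text{ for }\xi\le-M .
\end{equation}
Lemma \ref{lem-lower}, Lemma \ref{lem-psi} and Proposition \ref{prop-existence} give
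\begin{equation}\label{tail}
\tfrac12\Ga_{c_2}(\xi+M)\le U\le C\Ga_{c_0/4}(\xi-C),\qquad \int_0^LU(t,X(t)+y)dy\asymp\La(L),
\end{equation}
uniformly in $t$ and $L\ge1$.

\begin{proof}[Proof of Theorem \ref{thm-front}, except {\rm(2)}]
Let $u$ be any transition front, with interface function $\tilde X$. Choose $M'$ such that $u\ge\frac34$ for $x\le\tilde X-M'$ and $u\le\frac14$ for $x\ge\tilde X+M'$. Since $|u_t|\le1+K$, we have $|\tilde X(t)-\tilde X(s)|\le2M'$ whenever $|t-s|\le1/(4+4K)$. So for some $c>0$, we have $u(s,x)\ge\frac34$ whenever $s\le0$ and $x\le cs-c$. If (H3) fails, Lemma \ref{lem-lower} yields $u(0,\cdot)\ge\frac34$, which is impossible. Thus (H3) is necessary. It is sufficient by Proposition \ref{prop-existence}.

To prove (1), let $W^h=(U(t,x-h)-U(t,x))/h$ for $0<h\le1$. Then
\[
0\le W^h\le1/h,\qquad \int_\R W^hdx=1,\qquad W^h_t=\cL W^h+\al W^h,
\]
with $\al$ as in \eqref{alpha}. A fixed $x$ satisfies $|\xi|\le M$ for a total time of at most $2M/c_1$. Variation of constants therefore gives
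\begin{equation}\label{voc}
W^h(t,x)\le e^{2KM/c_1}\int_{-\infty}^te^{-(t-s)}J\ast W^h(s,x)\,ds .
\end{equation}
Choose $J_1\in C_c^\infty$ with $e^{2KM/c_1}\|J-J_1\|_1\le\frac12$. We have $J\ast W^h\le\|J_1\|_\infty+\|J-J_1\|_1\sup W^h$. So \eqref{voc} bounds $W^h$ uniformly in $h$, and $U$ is Lipschitz. From now on we write $W=-U_x$.

The function $W^h(t-1,\cdot)$ has mass at least $\frac12$ within a fixed distance of $X(t)$, and $W^h(t)\ge e^{-K}P_1W^h(t-1)$. Lemma \ref{lem-P}(i) gives the uniform steepness.

If $f_u$ is uniformly Lipschitz in $u$, a difference quotient $D$ of $W$ in $x$ satisfies $D_t=\cL D+f_u(t,U)D+O(1)$. Moreover,
\[
|J\ast D|\le\|J_1'\|_1\|W\|_\infty+\|J-J_1\|_1\sup|D| .
\]
The argument used for \eqref{voc} then bounds $D$ independently of the step.
\end{proof}

We set $\ka=\inf_t\inf_{|\xi|\le M}W>0$ and $A=K/\ka$. Note that
\begin{equation}\label{steep}
U(t,x)-U(t,x+\de)\ge\ka\min\{\de,1\}\quad\text{for }|\xi|\le1,\ \de\ge0 .
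\end{equation}

\section{Stability and uniqueness of transition fronts}\label{sec-stability}

Hypothesis (H3) is assumed for the remaining sections. Both Theorem \ref{thm-stability} and uniqueness follow from one squeezing estimate.

\begin{thm}\label{thm-squeeze}
There are $\ep_0,C>0$, depending only on $J$ and $f$, with the following property. Let $0<\ep\le\ep_0$, $\de\ge0$, $\zeta_0\in\R$, and
\begin{equation}\label{sandwich}
U(t_0,x-\zeta_0)-\ep\le u(t_0,x)\le U(t_0,x-\zeta_0-\de)+\ep .
\end{equation}
Then $d(t)\le C\ep$ for all $t\ge t_0+C\de/\ep$.
\end{thm}

We first deduce the two results.

\begin{proof}[Proof of Theorem \ref{thm-front}{\rm(2)}]
Let $V$ be a transition front and let $0<\ep\le\ep_0$. Then $V$ satisfies \eqref{sandwich} at every time $t_0$, with $\de$ independent of $t_0$. Letting $t_0\to-\infty$ and then $\ep\to0$, we find $d\equiv0$. Since $V(t,\cdot)$ has limits $1$ and $0$, the infimum defining $d(t)$ is attained. So $V(t,\cdot)=U(t,\cdot-\zeta(t))$ for every $t$. Uniqueness for the Cauchy problem and \eqref{steep} show that $\zeta$ is constant.
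\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stability}]
Part (1) is the case $\de=0$ of Theorem \ref{thm-squeeze} if $d(t_0)<\ep_0$. Otherwise it follows from $d\le1$.

For (2), take $t_0=0$. The solution with datum $\min\{u_0,\theta\}$ is $P_t\min\{u_0,\theta\}$, and $(u_0-\theta)^+\to0$ at $+\infty$. By Lemma \ref{lem-cp}(ii),
\[
l(t):=\limsup_{x\to\infty}u(t,x)=\limsup_{x\to\infty}P_tu_0(x).
\]
Let $A_Lz(x)=\frac1L\int_x^{x+L}z$. Since $A_LP_tu_0\ge A_Lu_0-\E|S_t|/L$, we have $d(t)\ge l(t)\ge m(u_0)$. On the other hand, Lemma \ref{lem-P}(ii) gives $\limsup_{t\to\infty} l(t)\le\limsup_{x\to\infty}A_Lu_0$ for every $L$. Hence $l(t)\to m(u_0)$.

By Lemma \ref{lem-spread}, $\liminf_{x\to-\infty}u(t,x)\to1$ as $t\to\infty$. So for each $\ep>m(u_0)$, the bounds \eqref{sandwich} hold at some large time, with some $\zeta_0$ and $\de$. If $m(u_0)<\ep_0$, apply Theorem \ref{thm-squeeze}. Otherwise use $d\le1$.
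\end{proof}

It remains to prove Theorem \ref{thm-squeeze}. Moving a barrier towards the solution produces an error proportional to $W$. The following lemma provides a bounded function that absorbs this error.

\begin{lem}\label{lem-corrector}
There are bounded nonnegative Lipschitz functions $\overline W$ and $H$ on $\R^2$ with the following properties.
\begin{itemize}
\item[\rm(i)] $W(t,x-y)\le\overline W(t,x)$ for $|y|\le1$, and $\sup_t\|\overline W(t,\cdot)\one_{\{|\xi|>R\}}\|_*\to0$ as $R\to\infty$. Also $\overline W\le C\Ga_{c_1}(\xi-1)$.
\item[\rm(ii)] $H\to0$ as $\xi\to\infty$, uniformly in $t$. If $b$ is Lipschitz with $|\dot b|\le c_1/4$, then for $|y|\le1$,
\[
(\partial_t-\cL)\big[H(t,x-b(t))\big]\ge\overline W(t,x-b(t)-y).
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $\psi=\psi^X$ and $\om=-\psi_x$. We first show that
\begin{equation}\label{W-omega}
W(t,x)\le C_0\,\om(t,x-y)\quad\text{for }|y|\le2 .
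\end{equation}
By Lemma \ref{lem-psi}(iii), we can choose $C_0$, independent of $h$ and $y$, such that $z=W^h-C_0\om(t,x-y)\le0$ for $|\xi|\le M$. For $|\xi|>M$, \eqref{alpha} and Lemma \ref{lem-psi}(ii) give $z_t\le\cL z-\beta z\one_{\{\xi<-M\}}$. Hence $(z^+)_t\le\cL z^+$ everywhere, and for $s<t$,
\[
z^+(t,x)\le P_{t-s}z^+(s,\cdot)(x)\le h^{-1}\,\E\,U(s,x-1+S_{t-s}).
\]
As $s\to-\infty$, we have $S_{t-s}-X(s)\to\infty$ almost surely, so the right-hand side tends to $0$. Letting $h\to0$ proves \eqref{W-omega}.

By \eqref{W-omega} and Lemma \ref{lem-psi}(i), property (i) holds for
\[
\overline W(t,x)=C_0\int_{-1}^1\om(t,x-y)dy=C_0\big[\psi(t,x-1)-\psi(t,x+1)\big].
\]

For (ii), let $\Ga=\Ga_{c_1/2}$ and $k=-\Ga'$. Then $k$ is a continuous positive probability density. Put $H_0=k\ast\psi=\Ga\ast\om$, with convolutions in $x$. This function is Lipschitz, lies in $[0,1]$, and tends to $0$ uniformly as $\xi\to\infty$. By Lemma \ref{lem-psi}(ii) and (iv),
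\[
\partial_tH_0\ge c_1\,k\ast\om,\qquad \cL H_0=(\cL\Ga)\ast\om\le\frac{c_1}2\,k\ast\om,\qquad \partial_xH_0=-k\ast\om .
\]
Therefore
\[
(\partial_t-\cL)\big[H_0(t,x-b)\big]\ge\frac{c_1}4(k\ast\om)(t,x-b)\ge\frac{c_1}4\min_{[-2,2]}k\int_{-2}^2\om(t,x-b-y')dy' .
\]
A constant multiple of $H_0$ satisfies (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-squeeze}]
All constants below are independent of $\ep$ and $\de$. We choose $\ep_0$ last, so that the finitely many smallness conditions on $\ep$ hold.

\textbf{Step 1. Barriers.} Put $\ell=3c_2$, $N=9A\ell/c_1$ and $q=1+\min\{NH,1\}$. Choose $R\ge M$ such that $NH<1$ for $\xi\ge R$ and $NW\le\beta$ for $\xi\le-R$. For functions $b^\pm$ with $|\dot b^\pm|\le N\ep\le c_1/4$, set
\[
u^\pm(t,x)=U(t,x-b^\pm(t))\pm\ep q(t,x-b^\pm(t)),\qquad \xi^\pm=x-X(t)-b^\pm(t).
\]
Where $NH\ge1$, we have $q_t=0$ and $\cL q\le0$. Where $NH<1$, we have $(\partial_t-\cL)q\ge N(\partial_t-\cL)H$. Here $q$ and $H$ are evaluated at $(t,x-b^\pm(t))$, and so is $W$ below. If $2\ep\le\ep_1$, then \eqref{alpha} and Lemma \ref{lem-corrector} give
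\[
\pm\cN[u^\pm]\ge\pm\dot b^\pm W+N\ep W\one_{\{\xi^\pm\ge R\}}+\beta\ep\one_{\{\xi^\pm\le-M\}}-2K\ep\one_{\{|\xi^\pm|\le M\}} .
\]
We use two speeds.
\begin{itemize}
\item If $\pm\dot b^\pm=2A\ep$, then $\pm\cN[u^\pm]\ge0$ everywhere. We say that the barrier \textit{loosens}.
\item If $\pm\dot b^\pm=-N\ep$, then $\pm\cN[u^\pm]\ge0$ for $|\xi^\pm|\ge R$. We say that the barrier \textit{tightens}.
\end{itemize}

Let $L,T,\eta$ be the constants of Lemma \ref{lem-spread} for $\mu=\tilde\theta$ and target level $\theta$. Put
\[
T'=T+\frac{2M+L+\ell+1}{c_0},\qquad R_1=M+2L+\ell(T'+2)+2 .
\]

\textbf{Step 2. Construction of $b^\pm$.} Let $t_n=t_0+2n$, $b^-(t_0)=\zeta_0$, $b^+(t_0)=\zeta_0+\de$, and $g^\pm=\pm(u^\pm-u)$. Then $g^\pm(t_0)\ge0$. The points $y_n^\pm=X(t_n)+b^\pm(t_n)$ will satisfy $c_1\le y_{n+1}^\pm-y_n^\pm\le\ell$.

Suppose that $g^\pm(t_n)\ge0$. We call step $n$ \textit{good} for $u^\pm$ if
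\[
\int_{|\xi^\pm|\le R_1}g^\pm(t_n,x)dx\ge D\ep,
\]
where $D$ is chosen below. On a step that is not good, the barrier loosens throughout $[t_n,t_{n+1}]$, and $g^\pm\ge0$ is preserved. On a good step, it loosens on $[t_n,t_n+1]$ and tightens on $[t_n+1,t_{n+1}]$.

We check that a good step also preserves $g^\pm\ge0$. If the barrier loosened throughout the step, the gap would satisfy $g_t\ge\cL g-Kg$. By Lemma \ref{lem-P}(i), the gap would then be at least $\ga D\ep$ for $t\in[t_n+1,t_{n+1}]$ and $|x-y_n^\pm|\le R+\ell$, where $\ga>0$ does not depend on $D$. The tightening barrier differs from the loosening one by at most $C_1\ep$, because $U$ and $q$ are Lipschitz. Take $D=C_1/\ga$. Then $g^\pm$ can be negative only where $|\xi^\pm|>R$. There $\pm\cN[u^\pm]\ge0$, so Lemma \ref{lem-cp}(i) gives $g^\pm\ge0$.

Thus $u^-\le u\le u^+$ for all $t\ge t_0$. Let $\de_n=y_n^+-y_n^-$, and let $k_n\in\{0,1,2\}$ be the number of barriers for which step $n$ is good. Then
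\begin{equation}\label{recursion}
\de_{n+1}\le\de_n+8A\ep-N\ep k_n .
\end{equation}

\textbf{Step 3. Barriers far apart.} Suppose that $\de_n>R_1-1$ for $0\le n\le n_1$. We show that $n_1\le C\de/\ep$.

Let $n\le n_1$ be a step that is not good for $u^+$. Put $x_1=y_n^+-M-L$. On $[x_1-L,x_1+L]$ we have $u^+(t_n,\cdot)\ge\tilde\theta$, so \eqref{seed} holds at time $t_n$ if $D\ep\le\eta$. Lemma \ref{lem-spread} gives
\[
u(t,x)\ge\theta\quad\text{for }t\ge t_n+T',\quad y_n^++M-\ell\le x\le y_n^++M+\ell+1 .
\]
Now let $j$ satisfy $|y_j^--y_n^+|<\ell$. Then $y_j^--y_n^->\de_n-\ell\ge\ell T'$, so $t_j\ge t_n+T'$. It follows that $g^-(t_j,\cdot)\ge\theta/2$ on $[y_j^-+M,y_j^-+M+1]$. Hence step $j$ is good for $u^-$ if $D\ep\le\theta/2$.

The interval $[y_0^+,y_{n_1}^-)$ contains at least $(c_1n_1-\de)/\ell-1$ disjoint half-open intervals of length $\ell$. Each of them contains some $y_n^+$ and some $y_j^-$ with $n,j<n_1$. By the previous paragraph, step $n$ is good for $u^+$ or step $j$ is good for $u^-$. Different intervals give different good steps. Summing \eqref{recursion}, we obtain
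\[
0<\de_{n_1}\le\de+8A\ep n_1-N\ep\Big(\frac{c_1n_1-\de}\ell-1\Big)=\de\Big(1+\frac{N\ep}\ell\Big)+N\ep-A\ep n_1 .
\]
Since $\de\ge1$ in this case, $n_1\le C\de/\ep$.

\textbf{Step 4. Barriers close together.} Put $D'=D/\ka$, and assume $(D'+8A)\ep\le1$. Suppose that $D'\ep\le\de_n\le R_1-1$. At time $t_n$, the interval $\{|\xi^+|\le1\}$ lies in both sets $\{|\xi^\pm|\le R_1\}$. On this interval, \eqref{steep} gives
\[
g^++g^-=u^+-u^-\ge\ka\min\{\de_n,1\}\ge D\ep .
\]
So $k_n\ge1$, and $\de_{n+1}\le\de_n-A\ep$ by \eqref{recursion}. If instead $\de_n<D'\ep$, then $\de_{n+1}\le(D'+8A)\ep\le R_1-1$.

Together with Step 3, this shows that $\de_n\le(D'+8A)\ep$ for all $n$ from some $n_2\le C\de/\ep$ on. For $t\ge t_{n_2}$ we then have $b^+-b^-\le C\ep$. Since $U$ is Lipschitz and $u^-\le u\le u^+$, we conclude that $d(t)\le C\ep$.
\end{proof}

\section{The asymptotic phase}\label{sec-phase}

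Here we prove Theorem \ref{thm-phase}. The key fact is that mass placed ahead of the front is converted into a comparable shift. Translating $f$, $U$ and $X$ in time or space does not change our constants, so we state this at time $0$, with $X(0)=0$.

\begin{thm}\label{thm-mass}
There are $\ep_2,c,C>0$, depending only on $J$ and $f$, with the following property. Let $\si\in\{1,-1\}$ and $0\le\ep'\le\ep\le\ep_2$. Let $p_0,q_0:\R\to[0,\ep]$ be measurable, with $q_0\in L^1(0,\infty)$, and suppose that
\[
\si\big(u(0,\cdot)-U(0,\cdot)\big)\ge p_0-q_0-\ep' .
\]
Then there are functions $a(t)$ and $q(t,x)$, with $0\le q\le C\ep$, such that for $t\ge0$,
\begin{gather}
\si\big(u(t,x)-U(t,x-\si a(t))\big)\ge-q(t,x),\label{mass-1}\\
a(t)\ge c\int_0^{ct}p_0-C\Big(\ep+\int_0^\infty q_0+\ep't\Big).\label{mass-2}
\end{gather}
If $p_0=0$ and $\ep'=0$, then, with $F_0(x)=\bar J(x+M)\one_{\{x>-M\}}$, one may take
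\begin{equation}\label{mass-3}
q(t)=\ep e^{-\beta t}\one_{\{x\le-M\}}+P_t\big(q_0\one_{\{x>-M\}}\big)+\ep\int_0^te^{-\beta s}P_{t-s}F_0\,ds .
\end{equation}
\end{thm}

We postpone the proof. For $\la\ge0$ and $v=u(t,\cdot)-U(t,\cdot-\zeta)$, define
\[
E_\la(t,\zeta)=\|v\|_\infty+\int_0^\infty e^{\la y}|v(X(t)+\zeta+y)|dy .
\]

\begin{cor}\label{cor-L1}
Let $X(0)=0$, $\|u(0,\cdot)-U(0,\cdot)\|_\infty\le\ep_2$ and $E=E_0(0,0)<\infty$. Then for $t\ge0$,
\begin{equation}\label{trap}
U(t,x+CE)-q(t,x)\le u(t,x)\le U(t,x-CE)+q(t,x),
\end{equation}
where $q\ge0$ has the following properties. The functions $\nu_\la$ below tend to $0$ as $t\to\infty$ and do not depend on $u$.
\begin{itemize}
\item[\rm(i)] $\|q(t)\|_\infty\le\nu_0(t)E$.
\item[\rm(ii)] $\int_{X(t)-Z}^\infty q(t,x)dx\to0$ as $t\to\infty$, for every $Z$.
\item[\rm(iii)] If $\la>0$ and $\int J(y)(e^{\la y}-1)dy<\la c_1$, then
\[
\int_{-M}^\infty e^{\la(x-X(t))}q(t,x)dx\le\nu_\la(t)E_\la(0,0).
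\]
\end{itemize}
\end{cor}

\begin{proof}
Apply Theorem \ref{thm-mass} with both signs, taking $p_0=0$, $\ep'=0$, $q_0=|u(0,\cdot)-U(0,\cdot)|$ and $\ep=\|q_0\|_\infty$. This gives \eqref{trap} with $q$ as in \eqref{mass-3}. Note that $F_0\in L^1$ by (H3). Then (i) follows from Lemma \ref{lem-P}(ii). Part (ii) follows from $S_t/t\to0$, $X(t)\ge c_1t$ and dominated convergence. Part (iii) follows from $X(t)\ge c_1t$ and the identity
\[
\int e^{\la x}P_tz\,dx=\exp\Big(t\int J(y)(e^{\la y}-1)dy\Big)\int e^{\la x}z\,dx .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-phase}]
For $0\le z\le1$ we have $\int_0^\infty P_tz\le\int_0^\infty z+\E|S_t|$. By Lemma \ref{lem-cp}(ii), finiteness of each of $I^+$, $I^-$ and $\int_0^\infty u$ therefore persists forward in time. Finiteness of $I^++I^-$ also persists backward in time. Translating $U$ changes it by an integrable function. So the hypotheses are unaffected if we start at a late time and replace $U$ by a translate.

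We may thus assume that $t_0=0$, that $X(0)=0$, and that $v=u(0,\cdot)-U(0,\cdot)$ satisfies $\|v\|_\infty\le\ep_2$. Decreasing $\ep_2$, we may also assume that $q\le\ka/2$ in Theorem \ref{thm-mass}. Then \eqref{mass-1} and \eqref{steep} give
\begin{equation}\label{zeta-a}
\si\zeta(t)\ge a(t)-1\quad\text{for }t\ge T_*,
\end{equation}
where $T_*$ depends only on $u$ and the choice of $\zeta$.

(1) If exactly one of $I^\pm$ is infinite, let $\si$ be its sign, and take $p_0=(\si v)^+$, $q_0=(\si v)^-$, $\ep'=0$. Then $\si\zeta(t)\to\infty$ by \eqref{mass-2} and \eqref{zeta-a}.

Suppose that both are finite. Corollary \ref{cor-L1} and \eqref{steep} give
\begin{equation}\label{cauchy}
\limsup_{t\to\infty}|\zeta(t)|\le CE_0(0,0).
\end{equation}
Write $v(t)=u(t,\cdot)-U(t,\cdot-\zeta(t))$. By \eqref{trap} and \eqref{cauchy}, there is $Z$ such that, for large $t$,
\begin{equation}\label{tight}
|v(t)|\le\min\big\{\|v(t)\|_\infty,\ U(t,\cdot-Z)-U(t,\cdot+Z)\big\}+q(t).
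\end{equation}
The integral of $U(t,\cdot-Z)-U(t,\cdot+Z)$ over $\{\xi>R\}$ tends to $0$ as $R\to\infty$, uniformly in $t$. With Corollary \ref{cor-L1}(ii), this yields $E_0(t,\zeta(t))\to0$. Now apply \eqref{cauchy} from a large time $t_1$, with the front $U(t,x-\zeta(t_1))$. We get
\[
\limsup_{t\to\infty}|\zeta(t)-\zeta(t_1)|\le CE_0(t_1,\zeta(t_1)).
\]
The right-hand side tends to $0$ as $t_1\to\infty$, so $\zeta$ converges.

(2) If $\int x^2J<\infty$, then $\La$ is bounded, and $U(0,\cdot)\in L^1(0,\infty)$ by \eqref{tail}. So $I^-<\infty$, and $I^+<\infty$ if and only if $u_0\in L^1(0,\infty)$. Apply (1).

(3) Now $\La(t)\to\infty$. Also $\La$ is concave and nondecreasing with $\La(0)=0$, so $\La(ct)\asymp\La(t)$.

First take $\si=-1$, $p_0=v^-\ge U(0,\cdot)-u(0,\cdot)$, $q_0=v^+\le u(0,\cdot)$ and $\ep'=0$. By \eqref{mass-2}, \eqref{zeta-a} and \eqref{tail}, we get $-\zeta(t)\ge C^{-1}\La(t)-C$ for large $t$.

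For the opposite bound, fix $t\ge\max\{T_*,1\}$. Take $\si=1$, $p_0=0$, $q_0=v^-\one_{\{x\le t\}}$ and $\ep'=\sup_{x>t}v^-$. Since $v^-\le U(0,\cdot)$ and $U$ is monotone,
\[
\int_0^\infty q_0+\ep't\le2\int_0^tU(0,x)dx\le C\La(t).
\]
Hence $\zeta(t)\ge-C\La(t)-C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mass}]
\textbf{Step 1. The barrier.} Let $R\ge M+1$ be a constant fixed in Step 3. Put
\[
Y(t)=X(t)+\si a(t),\qquad \xi=x-Y(t),\qquad \xi'=x-X(t)-\si a(\lfloor t\rfloor).
\]
In this proof $\xi$ has this meaning. The functions $U$ and $W$ are evaluated at $(t,x-\si a(t))$, and $\overline W$ at $(t,x-\si a(\lfloor t\rfloor))$. Define $p,\eta,r,q,a$ by
\begin{align*}
&p_t=\cL p-2Kp\one_{\{\xi'\le R\}},\qquad p(0)=p_0,\\
&\eta(t)=K\|W\|_\infty^{-1}\inf_{|\xi'|\le R}p(t,\cdot),\\
&r_t=\cL r+\ep e^{-\beta t}F_0+\eta\overline W\one_{\{|\xi'|>R\}},\qquad r(0)=q_0\one_{\{x>-M\}},\\
&q=\ep'+\ep e^{-\beta t}\one_{\{x\le-M\}}+r,\\
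&\dot a=\eta-A\sup_{|\xi'|\le M+1}q(t,\cdot),\qquad a(0)=0 .
\end{align*}
Once $a$ is known on $[0,n]$, these equations determine the five functions on $[n,n+1]$, one after another. If $p_0=0$ and $\ep'=0$, then $\eta=0$ and \eqref{mass-3} holds.

Clearly $0\le p\le\ep$ and $0\le\eta\le C\ep$. Suppose that $|\dot a|\le\min\{1,c_1/4\}$ on $[0,n]$. Apply Lemma \ref{lem-corrector}(ii) with $b(t)=\si a(\min\{t,n\})$. By comparison,
\[
0\le r\le\ep+\ep/\beta+C\ep H(t,x-b(t))\quad\text{on }[0,n+1].
\]
So $q\le C\ep$ and $|\dot a|\le C\ep$ on $[0,n+1]$, with $C$ independent of $n$ and $R$. If $\ep_2$ is small, induction shows that these bounds hold for all $t$. In particular $|\xi-\xi'|\le1$, $c_1/2\le\dot Y\le2c_2$ and $|p-q|\le\ep_1$.

\textbf{Step 2. Proof of \eqref{mass-1}.} Let $w=U(t,x-\si a(t))+\si(p-q)$. With $\al$ as in \eqref{alpha},
\[
\si\cN[w]=\dot aW+(p_t-\cL p)-(q_t-\cL q)-\al p+\al q .
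\]
We have $\cL\one_{\{x\le-M\}}\le F_0$ and $\{x\le-M\}\subset\{\xi\le-M\}$. Using these facts, Lemma \ref{lem-corrector}(i) and the definitions of $\eta$ and $A$, we find
\begin{align*}
\dot aW&\le Kp\one_{\{|\xi'|\le R\}}+\eta\overline W\one_{\{|\xi'|>R\}}-Kq\one_{\{|\xi|\le M\}},\\
-(q_t-\cL q)&\le\beta q\one_{\{\xi\le-M\}}-\eta\overline W\one_{\{|\xi'|>R\}},\\
-\al p+\al q&\le Kp\one_{\{\xi'\le R\}}+Kq\one_{\{|\xi|\le M\}}-\beta q\one_{\{\xi\le-M\}} .
\end{align*}
Adding these to $p_t-\cL p=-2Kp\one_{\{\xi'\le R\}}$ gives $\si\cN[w]\le0$. Since $\si(u-w)\ge0$ at $t=0$, comparison yields \eqref{mass-1}.

\textbf{Step 3. The loss caused by $q$.} Apply Duhamel's formula for $r$, and Lemma \ref{lem-green} along $Y$ with radius $M+2$. This gives
\[
A\int_0^t\sup_{|\xi'|\le M+1}q\,ds\le C\Big(\ep+\int_0^\infty q_0+\ep't\Big)+C\sup_s\|\overline W\one_{\{|\xi'|>R\}}\|_*\int_0^t\eta,
\]
with $C$ independent of $R$. By Lemma \ref{lem-corrector}(i), we can fix $R$ so that the coefficient of $\int_0^t\eta$ is at most $\frac12$. Then
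\begin{equation}\label{a-eta}
a(t)\ge\frac12\int_0^t\eta-C\Big(\ep+\int_0^\infty q_0+\ep't\Big).
\end{equation}

\textbf{Step 4. The gain caused by $p$.} Fix $t$. Let $\tilde p\le p$ solve the equation of $p$ with datum $p_0\one_{[0,c_1t/4]}$, and let $m_0$ be the mass of this datum. We show that
\begin{equation}\label{gain}
m_0\le C\int_0^t\eta+C\ep .
\end{equation}
Together with \eqref{a-eta}, this proves \eqref{mass-2}.

Let $\phi(\xi)=\min\{1,(\xi+1)^+\}$ and $Q(s)=\int\tilde p(s,x)\phi(x-Y(s))dx$. Then $Q(0)=m_0$. Since $\tilde p(s)\le P_s\tilde p(0)$,
\[
Q(t)\le m_0\,\PP(S_t\ge c_1t/4-1)\le m_0/4
\]
if $t$ exceeds a fixed constant. For smaller $t$ we have $m_0\le C\ep$, and \eqref{gain} is trivial.

Observe that $-\cL\phi\le\bar J(\xi)$ for $\xi\ge0$, and $-\cL\phi\le0$ for $\xi\le-1$. Hence, for every integer $R_2\ge R+1$,
\begin{align*}
-\dot Q&=\int\tilde p\,\big[\dot Y\phi'-\cL\phi+2K\phi\one_{\{\xi'\le R\}}\big]dx\\
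&\le C\int_{|\xi|\le R_2}\tilde p\,dx+\sum_{j\ge R_2}\bar J(j)\int_{j\le\xi\le j+1}\tilde p\,dx .
\end{align*}
By Lemma \ref{lem-green} along the curves $Y+j$, the time integral of the sum is at most $Cm_0\sum_{j\ge R_2}\bar J(j)$. By (H3), we can fix $R_2$ so that this is at most $m_0/4$. It follows that
\[
\frac{m_0}2\le C\int_0^t\int_{|\xi|\le R_2}p\,dx\,ds .
\]
Finally, $p(s+1)\ge e^{-2K}P_1p(s)$. So Lemma \ref{lem-P}(i) gives $\int_{|\xi|\le R_2}p(s,x)dx\le C\eta(s+1)$. Since $\eta\le C\ep$, we obtain \eqref{gain}.
\end{proof}

\section{Exponential stability of transition fronts}\label{sec-exp}

This section is given to the three implications of Theorem \ref{thm-exp}. We take $t_0=0$.

Under (a), $\int J(y)(e^{\la y}-1)dy=O(\la^2)$ as $\la\to0$. We then fix $\la>0$ so small that $\int J(y)(e^{2\la y}-1)dy\le\la c_0/2$. By convexity, $\la$ is admissible in Corollary \ref{cor-L1}(iii). For $c\ge c_0/4$, the process $e^{-2\la(S_r+cr)}$ is a supermartingale, so \eqref{ruin} gives $\Ga_c(x)\le e^{-2\la x}$. By \eqref{tail} and Lemma \ref{lem-corrector}(i),
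\begin{equation}\label{exp-tail}
U+W\le Ce^{-2\la(x-X(t))}.
\end{equation}

\begin{proof}[Proof that {\rm(a)} and {\rm(b)} imply {\rm(c)}]
Decrease $\la$ so that (b) holds with this exponent. By Lemma \ref{lem-cp}(ii) and \eqref{exp-tail}, $E_\la(t,\zeta)$ is finite for all $t$ and $\zeta$. Theorem \ref{thm-stability} gives $d(t)\to0$. So, starting from a late time, we have \eqref{cauchy} and \eqref{tight}. By \eqref{exp-tail} and Corollary \ref{cor-L1}(iii), $E_\la(t,\zeta(t))\to0$.

We claim that there is $T$ with the following property. Whenever $E=E_\la(t_1,\zeta_1)$ is small enough, there is $\zeta_2$ with
\begin{equation}\label{contraction}
E_\la(t_1+T,\zeta_2)\le E/2,\qquad|\zeta_2-\zeta_1|\le CE .
\end{equation}
By translation we may assume that $t_1=\zeta_1=X(0)=0$ and $E>0$. Let $\nu\in(0,1)$. The constants $C$ below do not depend on $\nu$.

By Corollary \ref{cor-L1}, the bounds \eqref{trap} hold, and there is $T_1=T_1(\nu)$ such that for $t\ge T_1$,
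\[
\|q(t)\|_\infty+\int_{-M}^\infty e^{\la(x-X(t))}q(t,x)dx\le\nu E .
\]
Apply Theorem \ref{thm-squeeze} at time $T_1$, with $\ep=\nu E$ and $\de=2CE$. At time $T=T_1+C/\nu$, it gives $\zeta_2$ such that $v=u(T,\cdot)-U(T,\cdot-\zeta_2)$ satisfies $\|v\|_\infty\le C\nu E$. By \eqref{trap} and \eqref{steep}, $|\zeta_2|\le CE$. Then \eqref{trap} and \eqref{exp-tail} give
\[
|v|\le CE\min\{\nu,e^{-2\la(x-X(T))}\}+q(T).
\]
Hence $E_\la(T,\zeta_2)\le C\sqrt\nu\,E$. A small fixed $\nu$ proves \eqref{contraction}.

Iterate \eqref{contraction} from a late time. The errors decay geometrically, and the shifts converge geometrically to some $\zeta_*$. Between consecutive times, the sup norm of the error grows at most by the factor $e^{KT}$. This proves (c), with $r=(\log2)/T$.
\end{proof}

\begin{proof}[Proof that {\rm(a)} and {\rm(c)} imply {\rm(b)}]
Choose $B$ such that $\PP(|S_t|\le Bt)\ge\frac12$ for all $t$. Since $u(t)\ge P_tu_0$,
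\[
\frac12\int_x^{x+1}u_0\le\int_{x-Bt}^{x+1+Bt}u(t,y)dy .
\]
Take $x=(c_2+B+1)t$. By (c) and \eqref{exp-tail}, the right-hand side is at most $C(1+t)(e^{-rt}+e^{-2\la t})$. So $\int_x^{x+1}u_0$ decays exponentially in $x$.
\end{proof}

\begin{proof}[Proof that {\rm(b)} and {\rm(c)} imply {\rm(a)}]
Suppose that (a) fails. Let $Z_s=S_s+c_2s$ and
\[
\pi(y)=\PP(y+Z_s\le0\text{ for some }s\ge0),\qquad y\ge0 .
\]
The strong Markov property gives $\pi(y+y')\ge\pi(y)\pi(y')$ and $\Ga_{c_2}(y)\ge\Ga_{c_2}(0)\pi(y)$. By superadditivity, $-y^{-1}\log\pi(y)$ has a limit as $y\to\infty$. Since $\pi(y)\ge e^{-1}\bar J(y+c_2)$ and (a) fails, the limit is $0$. Thus $\pi(y)=e^{-o(y)}$.

Put $w(t,x)=\int_x^{x+1}[U(t,y-\zeta_*)-u(t,y)]dy$, so that $|w|\le Ce^{-rt}$. For large $R$, both $U(t,x-\zeta_*)$ and $u(t,x)$ are at most $\theta$ whenever $t\ge0$ and $x\ge R+c_2t$. For $u$, this follows from (c) when $t$ is large, and from Lemma \ref{lem-cp}(ii) and $u_0(\infty)=0$ when $t$ is bounded. Hence $w_t=\cL w$ in this region.

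By \eqref{tail} and (b), $w(0,x)\ge c\,\pi(x+C)-Ce^{-\la x}$ for large $x$. Since $\pi$ decays subexponentially, we can enlarge $R$ so that, for some $c_R>0$,
\[
w(0,R+y)\ge c_R\,\pi(y)\quad\text{for all }y\ge0 .
\]

Fix $y_0$ with $\pi(y_0)\le\frac12$. Let $\tau=\inf\{s:y_0+Z_s\le0\}$, and put
\[
\Theta(t)=\PP(t<\tau<\infty)=\E[\pi(y_0+Z_t);\tau>t].
\]
The process $s\mapsto w(t-s,y_0+R+c_2t+S_s)$, stopped at $\min\{\tau,t\}$, is a bounded martingale. Therefore
\begin{equation}\label{stop}
Ce^{-rt}\ge c_R\Theta(t)-C\,\E\big[e^{-r(t-\tau)};\tau\le t\big].
\end{equation}

The function $\Theta$ is continuous, since a finite $\tau$ is a jump time of $S$. By the law of large numbers, $\Theta(t)\ge\frac14\pi(y_0+2c_2t)$ for large $t$. So $e^{\nu t}\Theta(t)\to\infty$ for every $\nu\in(0,r)$. Hence there are arbitrarily large $t$ with $e^{\nu s}\Theta(s)\le e^{\nu t}\Theta(t)$ for all $s\in[0,t]$. For such $t$,
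\begin{align*}
\E\big[e^{-r(t-\tau)};\tau\le t\big]&=\int_0^\infty re^{-rk}\,\PP(t-k<\tau\le t)\,dk\\
&\le\Theta(t)\int_0^\infty re^{-rk}(e^{\nu k}-1)dk=\frac\nu{r-\nu}\Theta(t).
\end{align*}
If $\nu$ is small, \eqref{stop} gives $\Theta(t)\le Ce^{-rt}$ at these times. This contradicts $e^{\nu t}\Theta(t)\to\infty$.
\end{proof}

\appendix

\section{Comparison principles and the dispersal semigroup}\label{sec-app}

The following standard facts need only (H1)-(H2).

\begin{lem}\label{lem-cp}
\begin{itemize}
\item[\rm(i)] Let $z$ be bounded on $[s,T]\times\R$ and uniformly Lipschitz in $t$, with $z(s,\cdot)\ge0$. If $z_t\ge\cL z+Cz$ almost everywhere on $\{z<0\}$ for some $C\ge0$, then $z\ge0$. In particular, for two functions $v,w$ of this class, an initial inequality $v\ge w$ persists if $\cN[v]\ge\cN[w]$ on $\{v<w\}$.
\item[\rm(ii)] Let $u,\tilde u$ be solutions, $v=u-\tilde u$ and $t\ge s$. Then $u(t)\ge P_{t-s}u(s)$, and
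\[
v^\pm(t)\le e^{K(t-s)}P_{t-s}v^\pm(s),\qquad |v(s)|\le e^{(K+2)(t-s)}P_{t-s}|v(t)| .
\]
\end{itemize}
\end{lem}

\begin{proof}
In (i), $(z^-)_t\le J\ast z^-+Cz^-$ almost everywhere. Gronwall's inequality for $\|z^-\|_\infty$ gives $z^-=0$. Part (ii) follows from (i) and the inequalities
\[
u_t\ge\cL u,\qquad (v^\pm)_t\le\cL v^\pm+Kv^\pm,\qquad -|v|_t\le\cL|v|+(K+2)|v|,
\]
the last of which is used in reversed time.
\end{proof}

\begin{lem}\label{lem-P}
\begin{itemize}
\item[\rm(i)] For each $R>0$ there is $\ga>0$ such that $P_tz(x)\ge\ga\int_{x-R}^{x+R}z$ for all $z\ge0$ and $1\le t\le2$.
\item[\rm(ii)] Let $A_Lz(x)=\frac1L\int_x^{x+L}z$. For each $L>0$,
\[
\sup_{\|z\|_\infty\le1}\|P_tz-P_tA_Lz\|_\infty\to0\quad\text{as }t\to\infty .
\]
Consequently, $\sup_{\|z\|_*\le1}\|P_tz\|_\infty\to0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $J_1=\min\{J,1\}$. The function $J_1\ast J_1$ is continuous and positive at $0$. So the convolution power $J^{\ast2n}$ is bounded below on $[-R,R]$ by a positive constant if $n$ is large. Now use $P_tz\ge e^{-2}J^{\ast2n}\ast z/(2n)!$.

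(ii) Write $S=S'+S''$, where $S'$ consists of the jumps lying in a large fixed interval $[-\ell,\ell]$. The two parts are independent. Prokhorov's local limit theorem \cite{Pro} states that normalized sums of independent, identically distributed variables with finite variance and a nonzero absolutely continuous component converge in total variation to a Gaussian law. Apply it to $S'_n$. It shows that the total variation distance between the laws of $S_t$ and $S_t+y$ tends to $0$, uniformly for $y\in[0,L]$. This is the first claim. The second follows because $\|A_Lz\|_\infty\le\|z\|_1/L$.
\end{proof}

\end{document}
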